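\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Screening and background charge in superconductors: exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase Hamiltonian of a short coherence length superconductor, with Josephson coupling $J$, nonlocal Coulomb energy and arbitrary background charge, is treated without approximation. We prove that a background, uniform or random, never lowers the phase correlations. We also prove that these correlations are at least those of a classical XY model on a decorated lattice, with coupling $K$ given by $K^2=(4J/E)(1-e^{-E/4T})$. The energy $E$ measures the electrostatic cost of moving pairs across bonds, and it stays finite when the screening length diverges. For a single layer with $E<16J/49$ it follows that $E/\{4\ln[1/(1-49E/16J)]\}\le T_C\le 2J$ at every filling. In three dimensions we obtain long range order for large $K$, at every filling and even for the bare Coulomb interaction.
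\end{abstract}

\maketitle

The system studied here consists of pairs that hop between the sites of a finite lattice and interact electrostatically:
\begin{equation}
H=\frac12\sum_{l,l'}\big(p(l)-\nu(l)\big)W(l,l')\big(p(l')-\nu(l')\big)-\sum_b J_b\cos(\nabla\Theta)_b .
\label{H}
\end{equation}
Here $p(l)=-i\partial/\partial\Theta(l)$ is the integer pair number, $(\nabla\Theta)_b=\Theta(l)-\Theta(l')$ on the bond $b=(l,l')$, and $J_b\ge0$. The real symmetric matrix $W$ includes the factor $(2e)^2$ and is positive definite. The background $\nu(l)$ is an arbitrary real function, so it can describe both doping and random offset charges. At temperature $T=1/\beta$ we are interested in
\begin{equation}
G_{W,\nu}(l,l')=\frac{{\rm Tr}\,\{e^{-\beta H}\cos(\Theta(l)-\Theta(l'))\}}{{\rm Tr}\,e^{-\beta H}} .
\end{equation}
Capezzali, Ariosa and Beck \cite{CAB} obtained (\ref{H}), with $\nu$ equal to half the carrier density $n_0$, from the attractive Hubbard model with Coulomb repulsion. To find $T_C$ they i) kept one layer; ii) replaced $W$ by a local capacity fixed by $\sum_lW(l,0)$; iii) dropped $\nu$; iv) used the self-consistent harmonic approximation. This gave $T_C\approx T_C(0)\sqrt{1-\alpha/6.2}$, with $\alpha$ the ratio of charging to Josephson energy. We take (\ref{H}) as given and dispense with all four steps. We retain the on-site term $W(l,l)$, since without it the energy is unbounded below.

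Approximate calculations indicate that a background favors superconductivity \cite{offset}. Proofs of order for (\ref{H}) have relied on reflection positivity, with local $W$ and $\nu=0$. They cover three dimensions at low temperature \cite{PK} and the two-dimensional ground state \cite{WPS}. Recent preprints prove pairing order in the attractive Hubbard model at half filling and strong coupling \cite{MS}, and condensation of dilute hard spheres in three dimensions \cite{OAI}. Neither treats long range forces or a layer at $T>0$. We know of no earlier proof of phase coherence in (\ref{H}) for a general background, which makes the weight of the functional integral over phases complex. Below we derive two inequalities, (\ref{first}) and (\ref{main}), and then apply them to $T_C$.

Our tool is Ginibre's duplication of variables \cite{Gin}, with positivity imposed on Fourier coefficients. All functions of angles below have absolutely summable Fourier coefficients, and limits are taken in the corresponding $\ell^1$ norm. For a function of two $N$-tuples of angles, write
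\begin{equation}
F(\theta,\theta')=\sum_{n,n'}\hat F(n,n')e^{in\cdot\theta+in'\cdot\theta'},\qquad
F(u+v,u-v)=\sum_{P,Q}M(P,Q)e^{iP\cdot u+iQ\cdot v},
\end{equation}
so that $P=n+n'$ and $Q=n-n'$. We call $F$ \emph{admissible} if the matrix $M$ is real, symmetric and positive semidefinite. Truncating and diagonalizing $M$ gives an equivalent condition: $F(u+v,u-v)$ is a limit of finite sums $\sum_ig_i(u)g_i(v)$, where the $g_i$ have real Fourier coefficients. The $g_i$ themselves need not be real, and this is what will accommodate the background.

Admissibility is therefore preserved by positive linear combinations, products and limits. It is also preserved by an integer linear substitution made in both $\theta$ and $\theta'$, and by integration over a pair $\theta_i,\theta'_i$. The total integral of an admissible function is proportional to $M(0,0)\ge0$. For an integer vector $m$, both functions
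\begin{equation}
\begin{split}
\cos m\cdot\theta+\cos m\cdot\theta'&=2\,(\cos m\cdot u)(\cos m\cdot v),\\
\cos m\cdot\theta-\cos m\cdot\theta'&=2\,(i\sin m\cdot u)(i\sin m\cdot v)
\end{split}
\label{cs}
\end{equation}
are admissible. Write $f\otimes g$ for $f(\theta)g(\theta')$, and let $\rho,\rho'$ be two statistical weights. Integrating $\rho\otimes\rho'$ against the second function in (\ref{cs}) gives
\begin{equation}
\rho\otimes\rho'\ \text{admissible}\quad\Longrightarrow\quad
\langle\cos m\cdot\theta\rangle_\rho\ge\langle\cos m\cdot\theta\rangle_{\rho'} .
\label{comp}
\end{equation}

Now let $n=-i\partial/\partial\theta$, take integer vectors $m_a$ and a real vector $\mu$, and consider
\begin{equation}
\begin{split}
H_1&=\tfrac12\,n\cdot An-\mu\cdot n-\sum_aJ_a\cos m_a\cdot\theta,\\
H_2&=\tfrac12\,n\cdot A'n-\sum_aJ_a\cos m_a\cdot\theta .
\end{split}
\label{pair}
\end{equation}
We assume that $J_a\ge0$, that $0\le A\le A'$ as quadratic forms, and that $H_1$ is bounded below. Then, for $t\ge 0$,
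\begin{equation}
F\ \text{admissible}\quad\Longrightarrow\quad (e^{-tH_1}\otimes e^{-tH_2})F\ \text{admissible}.
\label{evol}
\end{equation}
The cosines are bounded operators on $\ell^1$, so by the Trotter formula it suffices to check the potential and kinetic steps separately. A potential step of length $\epsilon$ multiplies $F$ by $\exp[\epsilon\sum_aJ_a(\cos m_a\cdot\theta+\cos m_a\cdot\theta')]$, which is admissible by (\ref{cs}). A kinetic step multiplies $M(P,Q)$ by
\begin{equation}
e^{-\epsilon a(P)}\;e^{\epsilon P\cdot(A'-A)Q/4}\;e^{-\epsilon a(Q)},\qquad
a(P)=\tfrac18P\cdot(A+A')P-\tfrac12\mu\cdot P .
\end{equation}
Since $A'-A\ge0$, Schur's product theorem shows that this kernel is positive semidefinite, and so is its entrywise product with $M$. This proves (\ref{evol}). The vector $\mu$ enters only through the two outer factors, so its size plays no role.

We first apply (\ref{evol}) to density matrices. Let $\delta_\epsilon(\theta)=\sum_ne^{-\epsilon n^2+in\cdot\theta}$. The matrix $M$ of $\delta_\epsilon\otimes\delta_\epsilon$ equals $e^{-\epsilon(P^2+Q^2)/2}$ if $P\equiv Q$ modulo 2, and vanishes otherwise. It is positive semidefinite, so $\delta_\epsilon(\Theta-\Theta_0)\,\delta_\epsilon(\Theta'-\Theta_0')$ is admissible. Evolve it for a time $\beta$, with $\Theta_0,\Theta_0'$ as spectators. Take $H_1=H$ up to a constant, and let $H_2$ be (\ref{H}) with an interaction $W'\ge W$ and no background. Then put $\Theta_0=\Theta$, $\Theta_0'=\Theta'$ and let $\epsilon\to0$. The two heat kernels are smooth, so the limit is the product of their diagonals. By (\ref{comp}),
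\begin{equation}
G_{W,\nu}(l,l')\ \ge\ G_{W',0}(l,l')\qquad\text{for all }\nu\text{ and all }W'\ge W .
\label{first}
\end{equation}
In particular, with $W'=W$, phase coherence is weakest at integer filling. Ginibre inequalities for local $W$ and $\nu=0$ are known \cite{Miyao}. The closest relatives of the dependence on $\nu$ are two classical results. Regev and Stephens-Davidowitz \cite{RSD} showed, also by duplication, that shifting a Gaussian on a lattice cannot decrease its covariance. Messager, Miracle-Sol\'e and Pfister \cite{MMP} showed that a real vector potential cannot increase XY correlations. A background acts as an imaginary vector potential in the time direction, and (\ref{first}) has the opposite sign.

Next we eliminate the nonlocal interaction altogether. Choose energies $E_b>0$ such that
\begin{equation}
(\nabla^{T}j)\cdot W\,(\nabla^{T}j)\ \le\ \sum_bE_b\,j_b^2\qquad\text{for all real }j=(j_b).
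\label{E}
\end{equation}
Here $\nabla^Tj$ is the charge produced by moving $j_b$ pairs across each bond $b$. Thus (\ref{E}) constrains only the energy of dipoles. With $t=\beta/2$, the Gibbs state is a mixture of the states
\begin{equation}
\Psi_q=e^{-tH}e^{iq\cdot\Theta},
\end{equation}
where $q$ runs over integer charge configurations. These are the typical thermal states of Ref.~\cite{White}. Restricting $\sum_lq(l)$ gives the canonical ensemble.

Introduce an independent angle $\phi_b$ on each bond, with conjugate number $n_b$. On a function $e^{iq\cdot\Theta}\Phi(\nabla\Theta)$, the operator $p$ acts as $q+\nabla^Tn$ acts on $\Phi(\phi)$. Hence $\Psi_q=e^{iq\cdot\Theta}\Phi_q(\nabla\Theta)$, where $\Phi_q=e^{-tH_q}1$ and
\begin{equation}
H_q=\tfrac12(q-\nu+\nabla^Tn)\cdot W(q-\nu+\nabla^Tn)-\sum_bJ_b\cos\phi_b .
\end{equation}
Up to a constant this has the form $H_1$, with $A=\nabla W\nabla^T$. Both $q$ and $\nu$ have gone into $\mu$. By (\ref{E}) we may take for $H_2$ the sum of the independent junction Hamiltonians
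\begin{equation}
h_b=\tfrac12E_bn_b^2-J_b(1+\cos\phi_b),
\end{equation}
whose additive constants are immaterial. Put $f_b=e^{-th_b}1$. According to (\ref{evol}), $\Phi_q\otimes\prod_bf_b$ is admissible. Now $\Phi_q$ has real Fourier coefficients, so $\overline{\Phi_q(\phi)}=\Phi_q(-\phi)$, while each $f_b$ is even. The substitution $\phi\to-\phi$ thus shows that $\overline{\Phi_q}\otimes\prod_bf_b$ is admissible too. We multiply the two, substitute $\phi=\nabla\Theta$, use (\ref{comp}) and average over $q$:
\begin{equation}
G_{W,\nu}(l,l')\ \ge\ \langle\cos(\Theta(l)-\Theta(l'))\rangle_{\rho_0},\qquad
\rho_0=\prod_bf_b\big((\nabla\Theta)_b\big)^2 .
\label{jastrow}
\end{equation}

It remains to replace the junction amplitude $f_b$ by an ordinary XY weight. We drop the index $b$, set $x=\cos^2(\phi/2)$, and consider two XY links of coupling $K=\sqrt\kappa$ in series:
\begin{equation}
w_\kappa(\phi)=\int\frac{d\chi}{2\pi}\,e^{KS}=\sum_{j\ge0}\frac{\kappa^jx^j}{(j!)^2}=\sum_nI_n(K)^2e^{in\phi},
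\qquad S=\cos\chi+\cos(\phi-\chi),
\label{w}
\end{equation}
where the $I_n$ are modified Bessel functions. Primes will refer to the second copy. By (\ref{cs}), the functions $x-x'$, $X=(S+S')/2$ and $Y=(S-S')/2$ are admissible. For $0\le L\le K$, the function $w_{K^2}\otimes w_{L^2}$ is the average over $\chi,\chi'$ of $e^{(K+L)X+(K-L)Y}$. It is therefore admissible, and so is
\begin{equation}
w_{K^2}\otimes w_{L^2}-w_{L^2}\otimes w_{K^2}
=2\int\frac{d\chi\,d\chi'}{(2\pi)^2}\,e^{(K+L)X}\sinh[(K-L)Y].
\label{anti}
\end{equation}
Taking $L=K$ and comparing powers of $K$, we find $w_\kappa\otimes w_\kappa=\sum_k\kappa^kF_k$ with admissible coefficients
\begin{equation}
F_k=\sum_{i+j=k}\frac{x^ix'^j}{(i!\,j!)^2}=\int\frac{d\chi\,d\chi'}{(2\pi)^2}\,\frac{(2X)^{2k}}{(2k)!}.
\label{Fk}
\end{equation}
We need two identities. Since $(x-x')F_k=\sum_{i+j=k+1}(i^2-j^2)\,x^ix'^j/(i!\,j!)^2$, we have
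\begin{equation}
\partial_\kappa w_\kappa\otimes w_\kappa-w_\kappa\otimes\partial_\kappa w_\kappa=(x-x')\sum_k\frac{\kappa^kF_k}{k+1}.
\label{id1}
\end{equation}
Since $n^2x^j=j^2x^j-j(j-\frac12)x^{j-1}$, we also have
\begin{equation}
n^2w_\kappa=\kappa(x-1)w_\kappa+\frac12\int_0^\kappa w_y\,dy .
\label{id2}
\end{equation}

Let $\kappa$ now depend on a time $s$ according to
\begin{equation}
\dot\kappa=2J-\tfrac12E\kappa,\qquad \kappa(s)=\frac{4J}{E}\big(1-e^{-Es/2}\big).
\end{equation}
Write $w=w_{\kappa(s)}$ and $r=hw+\partial_sw$, where $h=\frac12En^2-2Jx$. Equations (\ref{id1}) and (\ref{id2}) give
\begin{equation}
w\otimes r-r\otimes w=\dot\kappa\,(x-x')\sum_k\frac{k}{k+1}\,\kappa^kF_k
+\frac E4\int_0^\kappa\big(w_\kappa\otimes w_y-w_y\otimes w_\kappa\big)\,dy .
\label{key}
\end{equation}
The right side is admissible, by (\ref{anti}), (\ref{Fk}) and $\dot\kappa\ge0$.

The positive functions $f_s=e^{-(t-s)h}w_{\kappa(s)}$ interpolate between $f$ at $s=0$ and $w_{\kappa(t)}$ at $s=t$. They obey $\partial_sf_s=e^{-(t-s)h}r$. Applying (\ref{evol}) with $H_1=H_2=h$ to $w\otimes w$ and to (\ref{key}), we see that $f_s\otimes f_s$ and $D_s=f_s\otimes\partial_sf_s-\partial_sf_s\otimes f_s$ are admissible. Let $\rho_s=\prod_bf_{b,s}((\nabla\Theta)_b)^2$. Then
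\begin{equation}
\rho_s\otimes\partial_s\rho_s-\partial_s\rho_s\otimes\rho_s
=2\sum_bD_{b,s}\,(f_{b,s}\otimes f_{b,s})\prod_{c\ne b}(f_{c,s}\otimes f_{c,s})^2
\end{equation}
is admissible, and with $Z_s=\int\rho_s$ we obtain
\begin{equation}
\frac{d}{ds}\langle\cos m\cdot\Theta\rangle_{\rho_s}
=-\frac1{2Z_s^2}\iint(\cos m\cdot\Theta-\cos m\cdot\Theta')\,
(\rho_s\otimes\partial_s\rho_s-\partial_s\rho_s\otimes\rho_s)\le0 .
\end{equation}
At $s=t$ each bond carries the weight $w^2$. This is the classical XY model on the \emph{decorated lattice}, in which every bond $b$ is replaced by two parallel chains of two links, all of coupling $K_b$. Denote its correlation function by $g_K$. Together with (\ref{jastrow}), we have proved our main inequality:
\begin{equation}
G_{W,\nu}(l,l')\ \ge\ g_K(l,l'),\qquad K_b^2=\frac{4J_b}{E_b}\Big(1-e^{-E_b/4T}\Big).
\label{main}
\end{equation}
It holds on every finite graph, for every background and every $W$ obeying (\ref{E}). It also holds at any fixed total number of pairs, and in the limit $T\to0$.

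Let us evaluate $E$ for the Yukawa interaction of Ref.~\cite{CAB}. On a finite part of the square or cubic lattice with unit spacing, take
\begin{equation}
W(l,l)=U_0,\qquad W(l,l')=V_1\,\frac{e^{-|l-l'|/\lambda}}{|l-l'|}\quad(l\ne l'),\qquad 0<\lambda\le\infty .
\label{yuk}
\end{equation}
Let $\sigma$ be the uniform density $6/\pi$ on a ball of radius $1/2$, and smear the charges into $\tilde q({\bf r})=\sum_lq(l)\sigma({\bf r}-l)$. Let ${\cal Y}_\lambda$ be the quadratic form with kernel $e^{-|{\bf r}|/\lambda}/|{\bf r}|$ in three-dimensional space. Its Fourier transform is $4\pi/(k^2+\lambda^{-2})$, so $0\le{\cal Y}_\lambda\le{\cal Y}_\infty$. The average of this kernel over a sphere of radius $R$ not enclosing the origin is its central value times $\sinh(R/\lambda)/(R/\lambda)$. The balls do not overlap, so there is a constant $c_\lambda\ge1$ with
\begin{equation}
q\cdot Wq=U_0|q|^2+V_1c_\lambda^{-2}\big[{\cal Y}_\lambda(\tilde q)-{\cal Y}_\lambda(\sigma)|q|^2\big].
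\end{equation}
Since ${\cal Y}_\infty(\sigma)=12/5$, the condition $U_0>12V_1/5$ makes $W$ positive definite for all $\lambda$.

If $q=\nabla^Tj$, then $\tilde q$ is, up to sign, the divergence of the field ${\bf P}$ with components
\begin{equation}
P_i({\bf r})=\int_0^1ds\sum_lj_{(l,l+e_i)}\,\sigma({\bf r}-l-se_i).
\end{equation}
For each $s$ the balls are disjoint, so $\int|{\bf P}|^2\le(6/\pi)|j|^2$. Hence ${\cal Y}_\infty(\tilde q)\le4\pi\int|{\bf P}|^2\le24|j|^2$. Also $|q|^2\le2z|j|^2$, where $z$ is the coordination number. Thus (\ref{E}) holds with
\begin{equation}
E_b=E=2zU_0+24V_1,
\label{EY}
\end{equation}
whatever the screening length and the size of the system.

We now turn to $T_C$, taking $J_b=J$ and $E_b=E$. Let $G_\infty$ be the lower limit of $G_{W,\nu}$ along growing boxes. The interaction and the background may depend on the box, as long as (\ref{E}) holds. Classical XY correlations increase when links are added or strengthened, or when vertices are identified \cite{Gin}. So $g_K$ has an infinite volume limit, and $G_\infty\ge g_K$. We define $T_C$ as the supremum of the temperatures at which $\sum_lG_\infty(0,l)$ diverges.

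For the square lattice we use three known results on the XY model on a periodic planar graph. Its dual is an integer height function on the faces, with the convex potential $-\ln I_n(K)$ across each link.

a) On a trivalent periodic planar graph, heights with convex symmetric potentials obeying ${\cal V}(\pm1)\le{\cal V}(0)+\ln2$ have no translation invariant Gibbs state \cite{Lam}.

b) If the heights have no such state, the XY correlation does not decay exponentially \cite{EL}.

c) If a set $B$ of vertices separates $l$ from $l'$, then $g(l,l')\le\sum_{y\in B}g(l,y)g(y,l')$ \cite{LR}.

To bring a) into play we modify the graph in the manner of Refs.~\cite{EL,AHPS}. Add to each square the diagonal from its upper left to its lower right corner. Divide each side into two links and each diagonal into four. The dual heights then live on a honeycomb lattice, with potentials $-2\ln I_n(K)$ and $-4\ln I_n(K)$. So a) and b) apply if $[I_1(K)/I_0(K)]^4\ge1/2$. This is true at $K=7/2$, where $I_0=7.3782\ldots$ and $I_1=6.2058\ldots$.

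Now identify the center of each diagonal with the upper right corner of its square. The diagonal becomes a second chain along the top side and a second chain along the right side, and we recover exactly the decorated lattice. Hence $g_K$ does not decay exponentially for $K\ge7/2$. If the sum of $g_K(0,l)$ over the original sites with $|l|_\infty=R$ were below one for some $R$, iterating c) would give exponential decay between original sites. The same would follow for the chain midpoints, since each is separated from the rest by its two neighbors. That sum is therefore at least one. Solving $K^2\ge49/4$ for $T$ in (\ref{main}), we find, for $E<16J/49$,
\begin{equation}
\sum_{|l|_\infty=R}G_\infty(0,l)\ge1\quad\text{for all }R\ge1,\qquad\text{if }\ 
T\le T_*=\frac{E}{4\ln[1/(1-49E/16J)]}.
\label{sum}
\end{equation}

The same bound holds for one layer inside a stack, with any Coulomb coupling and any nonnegative Josephson coupling to the other layers. Only currents within that layer need to satisfy (\ref{E}) with the given $E$. Indeed, the full condition then holds with $E+\epsilon$ in the layer and sufficiently large $E_b$ elsewhere. One deletes the other bonds from the classical model and lets $\epsilon\to0$.

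An upper bound on $T_C$ follows by adapting the classical mean field bound \cite{AS}. Let $[O_1\cdots O_k]$ be the time ordered thermal average of operators $O_i=e^{im_i\cdot\Theta}$ inserted at imaginary times in $[0,\beta]$. H\"older's inequality for traces gives $|[O_1\cdots O_k]|\le1$. Expanded in powers of $J$ in the charge basis, this average is a sum over hopping histories with nonnegative weights. If $\sum_im_i=\delta_y-\delta_{l'}$ with $y\ne l'$, every history contains at least one hop out of $y$. Counting each history as often as it has such hops yields
\begin{equation}
[O_1\cdots O_k]\le\frac J2\sum_{y'\sim y}\int_0^\beta d\tau\,\big[O_1\cdots O_k\,e^{i(\Theta(y')-\Theta(y))}(\tau)\big].
\end{equation}
Starting from $O_1=e^{i(\Theta(l)-\Theta(l'))}$, this step can be repeated $|l-l'|_1$ times. Hence $G_{W,\nu}(l,l')\le(zJ/2T)^{|l-l'|_1}$. For an isolated layer with $E<16J/49$ and any background, we conclude that
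\begin{equation}
\frac{E}{4\ln[1/(1-49E/16J)]}\ \le\ T_C\ \le\ 2J .
\label{Tc}
\end{equation}
For example, $J/24\le T_C\le2J$ whenever $E\le J/4$.

At larger $K$ the decay is slower than any prescribed power. To see this we compare with the Villain weight $V(\phi)=\sum_ne^{-n^2/2\beta_V+in\phi}$, for a fixed $\beta_V$, and put
\begin{equation}
\zeta(\phi)=\sum_ne^{-n^2/2\beta_V}\,[I_0(K)/I_n(K)]^2\,e^{in\phi}.
\end{equation}
The ratio $I_0/I_n$ decreases to one as $K\to\infty$, and for $K\ge1$ it is at most $I_0(1)\,2^{|n|}|n|!$. So $\zeta$ converges uniformly to the strictly positive function $V$, and $\zeta\ge0$ for large $K$. By (\ref{w}), the convolution of $w$ with $\zeta$ is a multiple of $V$. Performing this convolution in the second factor of $w\otimes w$ multiplies $M(P,Q)$ by
\begin{equation}
\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,\zeta(\phi)\cos\frac{(P-Q)\phi}{2},
\end{equation}
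which is a positive semidefinite kernel. Thus $w\otimes V$ is admissible. So is $w\otimes1$, and hence $w^2\otimes V$. By (\ref{comp}), $g_K$ is at least the Villain correlation. Fr\"ohlich and Spencer \cite{FS} bounded the latter below by a power whose exponent tends to zero as $\beta_V\to\infty$. For every $\eta>0$ there are therefore constants $K_\eta,c_\eta>0$, independent of $W$ and $\nu$, such that on the square lattice
\begin{equation}
G_\infty(l,l')\ge c_\eta\,(1+|l-l'|)^{-\eta}\qquad\text{for }K\ge K_\eta .
\label{power}
\end{equation}

On the cubic lattice we bound $g_K$ by the method of Garban and Spencer \cite{GS}. In a large box, shift the angle difference on every link of the decorated lattice by an independent random phase $\omega$ with density proportional to $e^{K\cos\omega}$. After both the thermal and the disorder average, the shifted differences are independent and have this same density. This is Nishimori's gauge identity, Lemma 2.1 of \cite{GS}, whose proof holds on any finite graph. Moreover $|\langle e^{i(\Theta(l)-\Theta(l'))}\rangle_\omega|\le g_K(l,l')$ for every $\omega$ \cite{MMP}.

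Select one chain for each bond, let $\omega_b$ be the sum of its two phases, and put $\xi=[I_1(K)/I_0(K)]^2$. Take a random self-avoiding path $\gamma$ from $l$ to $l'$. Let $\Omega(\omega)$ be the average over $\gamma$ of $\prod_{b\in\gamma}\xi^{-1}e^{i\omega_b}$, with the bonds oriented along $\gamma$. By the gauge identity, the disorder average of $\Omega\,\langle e^{i(\Theta(l)-\Theta(l'))}\rangle_\omega$ equals one. That of $|\Omega|^2$ is at most the mean of $\xi^{-2|\gamma\cap\gamma'|}$, where $|\gamma\cap\gamma'|$ counts the bonds shared by two independent paths. The Cauchy--Schwarz inequality then gives
\begin{equation}
g_K(l,l')\ge\big({\mathbb E}\,\xi^{-2|\gamma\cap\gamma'|}\big)^{-1/2}.
\label{paths}
\end{equation}
In three dimensions there is a law on infinite increasing paths from the origin for which $|\gamma\cap\gamma'|$ has an exponential tail \cite{BPP}. One coordinate, say the first, is unbounded with probability at least $1/3$. Condition the path on reaching the plane $l_1=R$ inside the box, an event of probability at least $1/4$ if the box is large. Stop it there and append its mirror image. The resulting paths join $0$ to $(2R,0,0)$, and their overlap has an exponential tail uniformly in $R$. So the right side of (\ref{paths}) tends to one as $K\to\infty$, uniformly in $R$. For neighboring sites the same is true, with a path of one bond. Any two sites are connected by at most six steps of these two kinds, and $\sqrt{1-g_K}$ obeys the triangle inequality. Hence, on the cubic lattice,
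\begin{equation}
\inf_{l,l'}G_\infty(l,l')\ge1-\delta(K),\qquad \delta(K)\to0\ \text{ as }K\to\infty,
\label{LRO}
\end{equation}
with $\delta$ independent of $W$ and $\nu$. By (\ref{EY}), this long range order at positive temperature includes the unscreened Coulomb interaction.

These results bear directly on the description of underdoped oxides in Ref.~\cite{CAB}. Let $U_C=\max_l\sum_{l'}|W(l,l')|$, on-site term included. Then $W\le U_C$ as a quadratic form. By (\ref{first}), the capacity model with charging term $\frac12U_C\sum_lp(l)^2$ and no background never overestimates the correlations of (\ref{H}). At any doping where that model is superconducting, so is (\ref{H}). For instance, the capacity model on even square tori has ground state long range order when $J/U_C$ exceeds a constant \cite{WPS}. Letting $T\to0$ in (\ref{first}) extends this order to every background and to every $W$ with that value of $U_C$.

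The converse inference is not valid. For a layer with the interaction (\ref{yuk}), $U_C$ grows like $2\pi\lambda V_1$. A criterion of the form $\alpha<\alpha_C$ therefore predicts that weak enough screening destroys superconductivity at any fixed $J$. Equations (\ref{EY}) and (\ref{Tc}) show instead that $T_C\ge J/24$ for all $\lambda\le\infty$, as soon as $J\ge32U_0+96V_1$. Our constants are not optimal, and they do not reach the values of $\alpha$ used in Ref.~\cite{CAB} for YBa$_2$Cu$_3$O$_7$. We thus make no prediction for its critical doping.

To conclude, we have bounded the correlations of the phase Hamiltonian (\ref{H}), with its full nonlocal interaction and an arbitrary background, from below by those of a classical short range XY model with an explicit coupling. For small $E/J$ and $T/J$ this proves a power law lower bound in a layer and long range order in the bulk. It also determines the critical temperature of a layer with $E\le J/4$ up to a constant factor. All these statements are uniform in the filling, in the offset charges and in the screening length.

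\end{document}
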